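\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\ac}{\mathfrak{a}_{\mathbb{C}}^{\ast}}
\newcommand{\J}{\mathcal{J}}

\title{Bessel Models for Induced Representations:\\
A Direct Proof in the Compact Stabilizer Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gomez and Wallach on Bessel models
and Jacquet integrals for groups of tube type. Convolution with one Schwartz
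function on the nilradical is shown to make every vector of the induced
representation rapidly decreasing on the open cell. The holomorphic
continuation of the integrals and the classification of the models both follow
at once. The inducing representation need not be admissible.
\end{abstract}

\section{Introduction.}

The nonconstant Fourier coefficients of an Eisenstein series on the upper half
plane involve the integrals
\[
\int_{\mathbb{R}}e^{-itx}(1+x^{2})^{-s}\,dx,\qquad t\neq0.
\]
They converge absolutely for $\operatorname{Re}s>\frac12$ and extend to entire
functions of $s$. To see this, take a Schwartz function $u$ whose Fourier
transform vanishes near $0$, with $\int u(x)e^{itx}dx=1$. Replacing
$(1+x^{2})^{-s}$ by
\[
\int_{\mathbb{R}}u(y)(1+(x+y)^{2})^{-s}\,dy
\]
does not change the integral. The new function is rapidly decreasing for all
$s$. Indeed, for every $j$ the function $u$ is the $j$-th derivative of a
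Schwartz function, and each derivative that is moved onto $(1+x^{2})^{-s}$
gains a factor $|x|^{-1}$.

For Siegel modular forms the line is replaced by the space of real symmetric
matrices, and the character by $x\mapsto e^{it\operatorname{Tr}x}$. More
generally, let $G$ be a simple group of tube type, let $P=MAN$ be its Siegel
parabolic subgroup, and let $\chi$ be the corresponding character of $N$, whose
stabilizer in $M$ is a maximal compact subgroup $K_{M}$. Let $I_{\nu}$ be
smoothly induced from a representation $(\sigma,V)$ of $M$ and a character
$e^{\nu}$ of $A$. The Jacquet integral is
\[
J_{\nu}(\phi)=\int_{N}\chi(n)^{-1}\phi_{\nu}(wn)\,dn,
\]
where $PwN$ is the open cell. A Bessel functional is a continuous functional
on $I_{\nu}$ that transforms by $\chi$ under $N$. The main theorem of Gomez and
Wallach [GW] says that $\mu\circ J_{\nu}$ continues holomorphically to all
$\nu$ for every $\mu\in V'$, and that for each $\nu$ this identifies $V'$ with
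the space of Bessel functionals as a $K_{M}$-module. The subject goes back to
Jacquet [J1]. Finite dimensional $\sigma$ were treated by Wallach [W1], and
noncompact stabilizers are studied in [G].

The proof in [GW] has two parts. Injectivity is reduced to a minimal parabolic
subgroup by the Casselman--Wallach theorem, and is then proved cell by cell
with the theory of Kolk and Varadarajan [KV]. Surjectivity and holomorphy come
from tensoring with finite dimensional representations and a shift equation in
$\nu$.

In this paper both parts are replaced by the argument of the first paragraph.
The difficulty in higher rank is that $x$ may have large and small eigenvalues
at the same time, so that differentiation in a fixed direction need not gain
anything. The remedy is to differentiate, at the point $x$, in the direction
$1+x^{2}$. This is the vector field generated by the center of the maximal
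compact subgroup of $G$. Each such derivative costs a factor $|x|$, while its
effect on the character is multiplication by $it\operatorname{Tr}(1+x^{2})$,
which has size $|x|^{2}$.

Section 2 contains the Lie algebra computation that expresses this for all
groups of tube type at once. Section 3 deduces the rapid decrease, and section
4 proves the theorem. Apart from elementary structure theory (in particular
$G=PK$ and the density of the open cell) and calculus in Fr\'echet spaces, we
use only the Poincar\'e--Birkhoff--Witt theorem and the Fourier transform on
Schwartz space. The continuation is given by one formula, (\ref{eq:J}) below,
valid for all $\nu$.

Several of the ideas have a history. Our convolution is an archimedean version
of the averaging over large compact subgroups of $N$ used for $p$-adic groups
by Casselman and Shalika [CS]. Fourier analysis along $N$ is also a known means
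of regularization over $\mathbb{R}$: compare Jacquet [J2] on Whittaker
functions for $GL(n)$, and Liu [L, \S3.4] on Bessel periods of matrix
coefficients. Continuation by integration by parts is found in [CHM] in rank
one. It is carried out for the principal series of $GL(n,\mathbb{R})$ by Kim
[K], following Miller and Schmid. The last step of our proof adapts the
familiar deduction of the uniqueness of Haar measure from the commutativity of
convolution. What is added here is the estimate of sections 2 and 3, which
allows infinite dimensional $\sigma$, and its use for both halves of the
theorem.

\section{The groups of tube type.}

The setting is that of [GW, \S2]. Thus $G$ is a connected simple Lie group with
finite center, $K$ is a maximal compact subgroup with Cartan involution
$\theta$, and $\g=\mathfrak{k}\oplus\mathfrak{s}$ is the Cartan decomposition.
The tube type hypothesis provides $e,f,h\in\g$ with
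\[
[e,f]=h,\quad[h,e]=2e,\quad[h,f]=-2f,\quad f=-\theta e,
\]
such that $z=e-f$ spans the center of $\mathfrak{k}$ and $\ad h$ has
eigenvalues $-2,0,2$. The eigenspaces are denoted by $\nb$,
$\mathfrak{m}\oplus\mathfrak{a}$, $\n$, where $\mathfrak{a}=\mathbb{R}h$. The
parabolic subgroup with Lie algebra
$\mathfrak{p}=\mathfrak{m}\oplus\mathfrak{a}\oplus\n$ has Langlands
decomposition $P=MAN$, and $N$ is abelian. The absolute value of the
determinant of $\Ad(ma)$ is $a^{2\rho}$ on $\n$ and $a^{-2\rho}$ on $\nb$.

Let $B$ be the positive multiple of the Killing form with $B(e,f)=1$. The inner
product $\langle X,Y\rangle=-B(X,\theta Y)$ is $K$-invariant. With respect to
it the three eigenspaces are orthogonal, $|e|=|f|=1$, and $\ad e$ is the
adjoint of $\ad f$. Fix a real $t\neq0$. For $x\in\n$ put
\[
n_{x}=\exp x,\qquad r(x)=(1+|x|^{2})^{1/2},\qquad
\chi(n_{x})=e^{itB(f,x)}=e^{it\langle e,x\rangle}.
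\]
Since $K$ is connected, it fixes $z$. Hence $K_{M}=K\cap M$ fixes $e$, $f$ and
$\chi$.

Let $w=\exp(\frac{\pi}{2}z)$. This element is central in $K$ and sends $h$ to
$-h$, so it interchanges $\n$ and $\nb$. We have $G=PK$, and
$(p,x)\mapsto pwn_{x}$ is a diffeomorphism of $P\times\n$ onto a dense open
subset of $G$.

For $x\in\n$ the decomposition of $\Ad(n_{x})z$ into eigenvectors of $\ad h$ is
\begin{equation}\label{eq:Z}
\Ad(n_{x})z=-f+[f,x]+Z(x),\qquad Z(x)=e+\tfrac12[x,[f,x]]\in\n.
\end{equation}
If $G=Sp(n,\mathbb{R})$ and $\n$ is identified with the symmetric matrices,
then $Z(x)=1+x^{2}$.

\begin{lemma}\label{lem:alg}
Let $x\in\n$ and write $wn_{x}=man_{y}k$ with $m\in M$, $a\in A$, $y\in\n$,
$k\in K$. Then
\begin{description}
\item[a)] $\langle e,Z(x)\rangle=r(x)^{2}$;
\item[b)] $\Ad(k)Z(x)=-\Ad(n_{-y})f$, and $|y|=|x|$;
\item[c)] $a^{\rho}\leq r(x)^{-1}$.
\end{description}
\end{lemma}

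\begin{proof}
As $z$ is central in $\mathfrak{k}$, the element $[f,x]=-[z,x]$ lies in
$\mathfrak{s}$. Therefore
\[
B(f,[x,[f,x]])=B([f,x],[f,x])=|[f,x]|^{2}
=\langle x,[e,[f,x]]\rangle=2|x|^{2},
\]
which gives a).

Let $S=\Ad((ma)^{-1}w):\n\rightarrow\nb$. Since $k=n_{-y}(ma)^{-1}wn_{x}$ and
$\n$ is abelian,
\begin{equation}\label{eq:S}
\Ad(k)X=\Ad(n_{-y})SX\qquad(X\in\n).
\end{equation}
Since $k$ fixes $z$, we have $\Ad((ma)^{-1}w)\Ad(n_{x})z=\Ad(n_{y})z$. By
(\ref{eq:Z}) the $\nb$-component of this equation reads $SZ(x)=-f$. This proves
the first formula in b). The second follows from it and a):
\begin{align*}
r(x)^{2}&=-B(z,Z(x))=-B(z,\Ad(k)Z(x))\\
&=B(\Ad(n_{y})z,f)=B(Z(y),f)=r(y)^{2}.
\end{align*}

By (\ref{eq:S}), $SX$ is the $\nb$-component of $\Ad(k)X$, so all singular
values of $S$ are at most $1$. One of them is at most $r(x)^{-2}$, because
$|SZ(x)|=1$ and $|Z(x)|\geq r(x)^{2}$. Their product is $a^{2\rho}$, and c)
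follows.
\end{proof}

\section{The convolution with a Schwartz function.}

Let $\|g\|$ be the operator norm of $\Ad(g)$. It is submultiplicative, is
unchanged by inversion and by multiplication by $K$, and satisfies
$\|n_{x}\|\leq Cr(x)^{2}$. All seminorms below are continuous. Let $(\sigma,V)$
be a smooth Fr\'echet representation of $M$ of moderate growth: for each
seminorm $q$ on $V$ there are $d\geq0$ and a seminorm $q'$ with
$q(\sigma(m)v)\leq\|m\|^{d}q'(v)$. For $\nu\in\ac$ put
$\sigma_{\nu}(man)=a^{\nu+\rho}\sigma(m)$. Give
\[
I=\{\phi\in C^{\infty}(K,V)\mid\phi(mk)=\sigma(m)\phi(k)
\text{ for }m\in K_{M}\}
\]
the $C^{\infty}$ topology, and extend $\phi\in I$ to $G$ by
$\phi_{\nu}(pk)=\sigma_{\nu}(p)\phi(k)$. Right translation of the functions
$\phi_{\nu}$ defines the smooth induced representation $I_{\nu}=(\pi_{\nu},I)$.

Throughout this section $\nu$ ranges over a fixed compact subset of $\ac$. All
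exponents and seminorms are independent of $\nu$ in that set. The first lemma
is standard (cf.\ [W2, Chapter 11]), and we include the proof for the sake of
this uniformity.

\begin{lemma}\label{lem:growth}
\mbox{}
\begin{description}
\item[a)] For each seminorm $q$ on $V$ there are $d$ and $q'$ such that
$q(\sigma_{\nu}(ma)v)\leq\|g\|^{d}q'(v)$ whenever $g\in maNK$.
\item[b)] For each $D\in U(\g)$ the operators $\pi_{\nu}(D)$ on $I$ are
equicontinuous.
\item[c)] For each seminorm $\alpha$ on $I$ there are $d$ and $\alpha'$ such
that $\alpha(\pi_{\nu}(g)\phi)\leq\|g\|^{d}\alpha'(\phi)$.
\end{description}
\end{lemma}

\begin{proof}
The operator $\Ad(man)$ is block triangular with diagonal part $\Ad(ma)$, so
$\|ma\|\leq\|g\|$. On $\n$ and on $\nb$, $\Ad(a)$ is a scalar and $\Ad(m)$ has
determinant $\pm1$. Hence $\|a\|\leq\|ma\|\leq\|g\|$ and $\|m\|\leq\|g\|^{2}$.
This gives a).

Fix a linear splitting $Y=Y'+Y''$ of the elements of $\g$, with
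$Y'\in\mathfrak{p}$ and $Y''\in\mathfrak{k}$. If $X\in\g$ and $Y=\Ad(k)X$ then
\[
(\pi_{\nu}(X)\phi)(k)=d\sigma_{\nu}(Y')\phi(k)
+\frac{d}{ds}\Big|_{s=0}\phi(\exp(sY'')k).
\]
So $\pi_{\nu}(X)$ is continuous and depends affinely on $\nu$, which gives b).

In c) we may take $\alpha(\phi)=\sup_{k}q((\pi_{\nu}(D)\phi)(k))$ with
$D\in U(\mathfrak{k})$. We have
\[
(\pi_{\nu}(D)\pi_{\nu}(g)\phi)(k)=(\pi_{\nu}(\Ad(g^{-1})D)\phi)_{\nu}(kg).
\]
Here $\Ad(g^{-1})D$ is a combination of finitely many fixed elements of
$U(\g)$, with coefficients bounded by a power of $\|g\|$. Now apply a) and b).
\end{proof}

The point of the next lemma is that $Z(x)$ has size $r(x)^{2}$, yet each
derivative in that direction costs only $r(x)$.

\begin{lemma}\label{lem:der}
Let $q$ be a seminorm on $V$. There is a number $d$, and for each $j\geq0$ a
seminorm $\alpha_{j}$ on $I$, such that
\[
q\big((\pi_{\nu}(Z(x))^{j}\psi)_{\nu}(wn_{x})\big)
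\leq r(x)^{d+j}\alpha_{j}(\psi)\qquad(x\in\n,\ \psi\in I).
\]
\end{lemma}

\begin{proof}
Write $wn_{x}=man_{y}k$. The vector to be estimated is
\begin{equation}\label{eq:vec}
\sigma_{\nu}(ma)\big[(\pi_{\nu}(Y^{j})\pi_{\nu}(k)\psi)(1)\big],
\end{equation}
where, by Lemma \ref{lem:alg} b),
\[
Y=\Ad(k)Z(x)=-f+[y,f]-\tfrac12[y,[y,f]].
\]
These three terms have degrees $0,1,2$ in $y$ and weights $-2,0,2$ for $\ad h$.
In linear coordinates on $\n$ we therefore have
$Y^{j}=\sum_{|\beta|\leq2j}y^{\beta}D_{\beta}$, with fixed elements
$D_{\beta}\in U(\g)$ of weight $2(|\beta|-j)$.

By the Poincar\'e--Birkhoff--Witt theorem, with $\n$ ordered first, an element
of positive weight lies in $\n U(\g)$. Also $(\pi_{\nu}(X)\phi)(1)=0$ for
$X\in\n$ and all $\phi\in I$, since $\phi_{\nu}$ is constant on $N$. Thus only
the terms with $|\beta|\leq j$ contribute to (\ref{eq:vec}). For these
$|y^{\beta}|\leq r(x)^{j}$, because $|y|=|x|$.

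By Lemma \ref{lem:growth} a) there are $d$ and $q'$, independent of $j$ and
$x$, with $q(\sigma_{\nu}(ma)v)\leq r(x)^{d}q'(v)$. So the value of $q$ on
(\ref{eq:vec}) is at most
\[
r(x)^{d+j}\sum_{|\beta|\leq j}
q'\big((\pi_{\nu}(D_{\beta})\pi_{\nu}(k)\psi)(1)\big).
\]
By Lemma \ref{lem:growth} b) and c) the sum is bounded by a seminorm of $\psi$
that does not depend on $k\in K$.
\end{proof}

For $u$ in the Schwartz space $\mathcal{S}(\n)$ put
\[
\hat{u}(\xi)=\int_{\n}u(x)e^{i\langle\xi,x\rangle}dx,\qquad
\pi_{\nu}(u)\phi=\int_{\n}u(x)\pi_{\nu}(n_{x})\phi\,dx.
\]
By Lemma \ref{lem:growth} c) the second integral converges in $I$, and bounded
subsets of $\mathcal{S}(\n)$ give equicontinuous families of operators. For
$X\in\n$, integration by parts gives
\begin{equation}\label{eq:parts}
\pi_{\nu}(X)\pi_{\nu}(u)=\pi_{\nu}(-\partial_{X}u),\qquad
(-\partial_{X}u)^{\wedge}(\xi)=i\langle\xi,X\rangle\hat{u}(\xi).
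\end{equation}

We now choose $u$. By (\ref{eq:Z}) and Lemma \ref{lem:alg} a) there is an $R$
such that all the vectors $r(x)^{-2}Z(x)$ lie in the compact set
\[
\Sigma=\{X\in\n\mid\langle e,X\rangle=1,\ |X|\leq R\}.
\]
Fix $u\in\mathcal{S}(\n)$ such that $\hat{u}(\xi)$ depends only on $|\xi-te|$,
vanishes for $|\xi-te|\geq|t|/(2R)$, and equals $1$ at $\xi=te$. Then $u$ is
$K_{M}$-invariant,
\begin{equation}\label{eq:norm}
\int_{\n}u(x)\chi(n_{x})\,dx=1,
\end{equation}
and $|\langle\xi,X\rangle|\geq|t|/2$ for all
$\xi\in\operatorname{supp}\hat{u}$ and $X\in\Sigma$.

\begin{proposition}\label{prop:decay}
For each seminorm $q$ on $V$ and each $c>0$ there is a seminorm $\alpha$ on $I$
such that
\[
q\big((\pi_{\nu}(u)\phi)_{\nu}(wn_{x})\big)\leq r(x)^{-c}\alpha(\phi)
\qquad(x\in\n,\ \phi\in I).
\]
\end{proposition}

\begin{proof}
Take $d$ as in Lemma \ref{lem:der} and an integer $j\geq d+c$. For $X\in\Sigma$
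define $u_{X}$ by
\[
\hat{u}_{X}(\xi)=(i\langle\xi,X\rangle)^{-j}\,\hat{u}(\xi).
\]
These functions have a common compact support, and each of their derivatives is
bounded uniformly in $X$. So the $u_{X}$ form a bounded subset of
$\mathcal{S}(\n)$, and there is a seminorm $\alpha$ with
$\alpha_{j}(\pi_{\nu}(u_{X})\phi)\leq\alpha(\phi)$ for all $X\in\Sigma$. By
(\ref{eq:parts}), $\pi_{\nu}(u)=\pi_{\nu}(X)^{j}\pi_{\nu}(u_{X})$ for every
$X\in\Sigma$. Given $x$, use this with $X=r(x)^{-2}Z(x)$:
\[
\pi_{\nu}(u)\phi=r(x)^{-2j}\,\pi_{\nu}(Z(x))^{j}\,\pi_{\nu}(u_{X})\phi.
\]
Evaluating at $wn_{x}$, Lemma \ref{lem:der} gives the bound
$r(x)^{d-j}\alpha(\phi)$.
\end{proof}

\section{The main theorem.}

Let $V'$ and $I'$ be the continuous duals. The space of Bessel functionals is
\[
Wh_{\chi}(I_{\nu})=\{\lambda\in I'\mid
\lambda\circ\pi_{\nu}(n)=\chi(n)\lambda\text{ for }n\in N\}.
\]
Let $U$ consist of the $\phi\in I$ whose support lies in $PwN$. Since
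$P\backslash G$ is compact, the integrand of
\[
J_{\nu}(\phi)=\int_{\n}\chi(n_{x})^{-1}\phi_{\nu}(wn_{x})\,dx
\]
has compact support when $\phi\in U$. For general $\phi\in I$ and $\mu\in V'$
we understand $\mu\circ J_{\nu}(\phi)$ as the scalar integral obtained by
applying $\mu$ to the integrand.

\begin{theorem}\label{thm:main}
Let $(\sigma,V)$ be a smooth Fr\'echet representation of $M$ of moderate
growth.
\begin{description}
\item[i)] Let $\nu\in\ac$. For each $\lambda\in Wh_{\chi}(I_{\nu})$ there is a
unique $\Phi_{\nu}(\lambda)\in V'$ such that
$\lambda=\Phi_{\nu}(\lambda)\circ J_{\nu}$ on $U$. The map
\[
\Phi_{\nu}:Wh_{\chi}(I_{\nu})\longrightarrow V'
\]
is an isomorphism of $K_{M}$-modules.
\item[ii)] Let $\mu\in V'$. If $\operatorname{Re}\nu(h)$ is sufficiently large
then $\mu\circ J_{\nu}(\phi)$ converges absolutely for all $\phi\in I$. The map
$\nu\mapsto\mu\circ J_{\nu}$ has a weakly holomorphic extension
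$\ac\rightarrow I'$, whose value at every $\nu$ is $\Phi_{\nu}^{-1}(\mu)$.
\end{description}
\end{theorem}

For admissible, finitely generated $\sigma$ this is the main theorem of [GW],
and $\Phi_{\nu}$ is the map $\Phi_{P,\sigma,\nu}$ defined there. Two
conventions deserve mention. We have written the transformation law in
$Wh_{\chi}$ so that it agrees with that of $J_{\nu}$; passing to $\chi^{-1}$
only changes the sign of $t$. Also, any other element of $K$ sending $h$ to
$-h$ is $m_{0}w$ with $m_{0}\in K_{M}$, and using it only composes $J_{\nu}$
with $\sigma(m_{0})$.

If $(\tau,W_{\tau})$ is a finite dimensional representation of $K_{M}$, let
$Wh_{\chi,\tau}(I_{\nu})$ be the space of continuous linear maps
$T:I\rightarrow W_{\tau}$ with $T\circ\pi_{\nu}(mn)=\chi(n)\tau(m)T$ for
$m\in K_{M}$, $n\in N$. Tensoring i) with $W_{\tau}$ and taking
$K_{M}$-invariants gives the multiplicity formula of [GW].

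\begin{corollary}
For all $\nu\in\ac$,
$Wh_{\chi,\tau}(I_{\nu})\cong\operatorname{Hom}_{K_{M}}(V,W_{\tau})$.
\end{corollary}

\begin{proof}[Proof (of theorem)]
\emph{The continuation.} For all $\nu\in\ac$ and $\phi\in I$ define
\begin{equation}\label{eq:J}
\J_{\nu}(\phi)=J_{\nu}(\pi_{\nu}(u)\phi)
=\int_{\n}\chi(n_{x})^{-1}
\Big(\int_{\n}u(y)\phi_{\nu}(wn_{x+y})\,dy\Big)dx.
\end{equation}
By Proposition \ref{prop:decay} this is a continuous linear map
$I\rightarrow V$. The function $\phi_{\nu}(g)$ is entire in $\nu$. The inner
integral converges locally uniformly in $\nu$ by Lemma \ref{lem:growth} a), and
the outer one does so by Proposition \ref{prop:decay}. Hence
$\nu\mapsto\J_{\nu}(\phi)$ is entire.

The operator $\pi_{\nu}(u)$ commutes with $N$ and with $K_{M}$. For
$m\in K_{M}$ we have $wn_{x}m=mwn_{\Ad(m^{-1})x}$. A change of variable in the
outer integral therefore gives
\begin{equation}\label{eq:equiv}
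\J_{\nu}\circ\pi_{\nu}(mn)=\chi(n)\sigma(m)\J_{\nu}
\qquad(m\in K_{M},\ n\in N).
\end{equation}

Whenever $\mu\circ J_{\nu}(\phi)$ converges absolutely, Fubini's theorem and
(\ref{eq:norm}) show that it equals $\mu(\J_{\nu}(\phi))$. In particular
$\J_{\nu}=J_{\nu}$ on $U$. Now write $\nu=s\rho$ and $wn_{x}=man_{y}k$. Since
$\|m\|\leq\|n_{x}\|^{2}$, moderate growth and Lemma \ref{lem:alg} c) give, for
$\operatorname{Re}s\geq-1$,
\[
|\mu(\phi_{\nu}(wn_{x}))|
=(a^{\rho})^{\operatorname{Re}s+1}|\mu(\sigma(m)\phi(k))|
\leq C_{\phi}\,r(x)^{d-\operatorname{Re}s-1},
\]
with $d$ depending only on $\sigma$ and $\mu$. This is integrable for large
$\operatorname{Re}s$. Thus $\mu\circ\J_{\nu}$ is a weakly holomorphic extension
of $\mu\circ J_{\nu}$.

\smallskip
\emph{The classification.} Fix $\nu$, and choose $b\in C_{c}^{\infty}(\n)$ with
$\int b(x)\chi(n_{x})^{-1}dx=1$. For $v\in V$ define $Ev\in U$ by
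\[
(Ev)_{\nu}(pwn_{x})=b(x)\sigma_{\nu}(p)v,\qquad
(Ev)_{\nu}=0\text{ outside }PwN.
\]
This function is smooth, because it vanishes outside
$Pw\exp(\operatorname{supp}b)$, which is closed in $G$. Each map
$v\mapsto(Ev)(k)$ is continuous, so $E:V\rightarrow I$ is continuous by the
closed graph theorem. By the choice of $b$,
\begin{equation}\label{eq:section}
\J_{\nu}(Ev)=J_{\nu}(Ev)=v.
\end{equation}

Let $\phi\in I$, and put $\psi=\pi_{\nu}(u)\phi$ and $F(x)=\psi_{\nu}(wn_{x})$.
We claim that
\begin{equation}\label{eq:conv}
\int_{\n}b(x)\,\pi_{\nu}(n_{-x})\psi\,dx
=\int_{\n}\pi_{\nu}(n_{-x})E(F(x))\,dx.
\end{equation}
The right side converges in $I$, since $F$ is rapidly decreasing (Proposition
\ref{prop:decay}) and $\pi_{\nu}$ has moderate growth (Lemma \ref{lem:growth}
c)). At $wn_{y}$ the two sides take the values
\[
\int_{\n}b(x)F(y-x)\,dx\qquad\text{and}\qquad\int_{\n}b(y-x)F(x)\,dx.
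\]
These are equal, and $PwN$ is dense in $G$. This proves (\ref{eq:conv}).

Apply any $\lambda\in Wh_{\chi}(I_{\nu})$ to (\ref{eq:conv}). The left side
gives $\lambda(\psi)$, which equals $\lambda(\phi)$ by (\ref{eq:norm}). The
right side gives
$\int\chi(n_{x})^{-1}\lambda(E(F(x)))\,dx=\lambda(E\J_{\nu}(\phi))$. Hence
\begin{equation}\label{eq:factor}
\lambda=(\lambda\circ E)\circ\J_{\nu}.
\end{equation}

By (\ref{eq:equiv}), $\mu\mapsto\mu\circ\J_{\nu}$ is a $K_{M}$-equivariant map
from $V'$ to $Wh_{\chi}(I_{\nu})$. By (\ref{eq:section}) and (\ref{eq:factor})
it is bijective, with inverse $\lambda\mapsto\lambda\circ E$. Finally,
(\ref{eq:factor}) shows that $\lambda=(\lambda\circ E)\circ J_{\nu}$ on $U$,
and (\ref{eq:section}) shows that no other element of $V'$ has this property.
So $\Phi_{\nu}(\lambda)=\lambda\circ E$ and
$\Phi_{\nu}^{-1}(\mu)=\mu\circ\J_{\nu}$. This proves i) and completes the proof
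of ii).
\end{proof}

\begin{center}
{\Large References}
\end{center}

\noindent[CHM] W. Casselman, H. Hecht, D. Mili\v{c}i\'c, Bruhat filtrations and
Whittaker vectors for real groups, in: The mathematical legacy of
Harish-Chandra, Proc. Sympos. Pure Math. 68, Amer. Math. Soc., 2000, 151--190.

\noindent[CS] W. Casselman, J. Shalika, The unramified principal series of
$p$-adic groups II. The Whittaker function, Compositio Math. 41 (1980),
207--231.

\noindent[G] R. Gomez, The Bessel-Plancherel theorem and applications, Thesis,
University of California, San Diego, 2011, arXiv:1211.5879.

\noindent[GW] R. Gomez, N. R. Wallach, Bessel models for general admissible
induced representations: the compact stabilizer case, arXiv:1011.6621.
Published as: Holomorphic continuation of Bessel integrals for general
admissible induced representations: the case of compact stabilizer, Selecta
Math. 18 (2012).

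\noindent[J1] H. Jacquet, Fonctions de Whittaker associ\'ees aux groupes de
Chevalley, Bull. Soc. Math. France 95 (1967), 243--309.

\noindent[J2] H. Jacquet, Integral representation of Whittaker functions, in:
Contributions to automorphic forms, geometry, and number theory, Johns Hopkins
Univ. Press, 2004, Chapter 15.

\noindent[K] D. Kim, Schubert cells and Whittaker functionals for
$GL(r,\mathbb{R})$ part II: Existence via integration by parts,
arXiv:2411.09862.

\noindent[KV] J. A. C. Kolk, V. S. Varadarajan, On the transverse symbol of
vectorial distributions and some applications to harmonic analysis, Indag.
Math. 7 (1996), 67--96.

\noindent[L] Y. Liu, Refined global Gan--Gross--Prasad conjecture for Bessel
periods, J. Reine Angew. Math. 717 (2016), 133--194.

\noindent[W1] N. R. Wallach, Lie algebra cohomology and holomorphic
continuation of generalized Jacquet integrals, Adv. Stud. Pure Math. 14,
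Academic Press, 1988, 123--151.

\noindent[W2] N. R. Wallach, Real Reductive Groups II, Academic Press, Boston,
1992.

\end{document}
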